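# Krause's recollement, dualizability and semi-separatedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker proved that Krause's recollement exists for every dg ring and lifts to a "butterfly" of abelian model structures. He asked when this remains true over a general Grothendieck category. We prove it for every Grothendieck category whose derived category is dualizable, and for all dg rings over such a category if it has enough flat objects. For locally coherent categories dualizability is also necessary, whereas compact generation is not. On a quasi-compact quasi-separated scheme, the recollement exists for all quasi-coherent dg algebras if and only if the scheme is semi-separated. It can fail even for the structure sheaf.

## 1. Introduction

Let $\mathcal A$ be a Grothendieck category. The functor
$$Q\colon \mathbf K(\operatorname{Inj}\mathcal A)\longrightarrow \mathbf D(\mathcal A)$$
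has a fully faithful right adjoint. Its kernel is the large singularity category $\mathbf K_{\rm ac}(\operatorname{Inj}\mathcal A)$. *Krause's recollement exists* if $Q$ also has a left adjoint. For a dg ring, one replaces complexes of injectives by dg modules whose underlying graded module is injective.

Becker [Be, 2.2.2, 2.2.4] proved that the recollement exists for every dg ring, and that it is induced by a butterfly of five abelian model structures. He then considered dg rings over a closed symmetric monoidal Grothendieck category, such as $\operatorname{QCoh}(Y)$ for a quasi-compact quasi-separated (qcqs) scheme $Y$. His argument needs enough projectives. He asked for methods to check the conclusion without them, and for examples where it fails [Be, 1.3.13, 2.2.5].

### Previously known results

The recollement for $\mathcal A$ is known to exist in the following cases.

* $\mathcal A$ is locally noetherian and $\mathbf D(\mathcal A)$ is compactly generated (Krause [Kr]).
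* $\mathcal A$ is locally coherent, with finitely presented generators of finite projective dimension (Šťovíček [St]).
* $\mathcal A$ is locally coherent and $\mathbf D(\mathcal A)$ is compactly generated (Hrbek–Pavon [HP]). This contains the first two cases.
* $\mathcal A$ has generators $G$ such that $\operatorname{Hom}(G,-)$ preserves acyclicity of complexes of injectives, for instance generators of finite projective dimension (see Gillespie [Gi] and Estrada–Gillespie [EG, §4]).

It also follows easily from Roos's axiom AB4\*-$d$, which says that derived products vanish above degree $d$ [Ro]. This axiom holds for quasi-coherent sheaves on quasi-compact semi-separated schemes (Hogadi–Xu) and on finite-dimensional noetherian schemes (Positselski); see [Po]. Neeman [Ne2] gave a locally noetherian category for which the recollement fails.

### New results

We call $\mathbf D(\mathcal A)$ *dualizable* if the derived $\infty$-category is a retract, by colimit-preserving functors, of a compactly generated stable $\infty$-category [SAG, D.7.3.1]. Compactly generated categories are dualizable. A monoidal category *has enough flats* if every object is a quotient of an object $F$ with $F\otimes-$ exact.

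**Theorem A.** *Let $\mathcal A$ be any Grothendieck category such that $\mathbf D(\mathcal A)$ is dualizable.*

1. *The recollement and the butterfly exist for $\mathcal A$.*
2. *If $\mathcal A$ is closed symmetric monoidal with enough flats, they exist for every dg ring over $\mathcal A$.*

*The same conclusions hold if, instead, $\mathcal A$ satisfies AB4\*-$d$ for some $d$ or has generators of finite projective dimension.*

Part (2) for abelian groups is Becker's theorem. Part (1) removes the coherence hypothesis of Hrbek–Pavon and weakens compact generation. In their setting we obtain the exact condition.

**Theorem B.** *For a locally coherent Grothendieck category $\mathcal A$, the recollement exists if and only if $\mathbf D(\mathcal A)$ is dualizable.*

**Theorem C.** *Over every field there is a locally finite Grothendieck category $\mathcal A$ for which the recollement exists, although $\mathbf D(\mathcal A)$ is nonzero and has no nonzero compact object.*

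So dualizability cannot be replaced by compact generation in Theorem B, even for locally noetherian categories. Next we determine exactly over which schemes Becker's theorem holds.

**Theorem D.** *Let $Y$ be a qcqs scheme. The recollement exists for every quasi-coherent dg $\mathcal O_Y$-algebra if and only if $Y$ is semi-separated.*

**Theorem E.** *There is a two-dimensional qcqs scheme $X$, covered by two affine opens, such that the recollement fails for $\operatorname{QCoh}(X)$. Moreover, $\operatorname{QCoh}(X)$ fails AB4\*-$d$ for every $d$, and $\mathbf D(\operatorname{QCoh}X)$ is neither dualizable nor left complete.*

For the last assertions, compare the discussion around [Ant, Question 8.12]. Section 7 gives applications to Becker's relative models and to Gorenstein injective envelopes. We treat only the injective side of Becker's theory.

Complexes are cohomologically graded, and dg rings need not be commutative.

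## 2. A product criterion

An *injective model structure* on a Grothendieck category is an abelian model structure in which every object is cofibrant. Equivalently, it is a complete cotorsion pair $(\mathcal W,\mathcal F)$ with $\mathcal W$ thick and $\mathcal W\cap\mathcal F=\operatorname{Inj}$ [Be, 1.1.10]. Call it *small* if $\mathcal F=\mathcal S^\perp$ for a set $\mathcal S$, where $\perp$ refers to $\operatorname{Ext}^1$.

A small injective model structure is combinatorial and stable [Be, 1.1.16, 1.2.7], so it presents a presentable stable $\infty$-category. Its homotopy category is $\mathcal F/\operatorname{Inj}$, and
$$\operatorname{Ext}^1(S,X)=\operatorname{Hom}_{\rm Ho}(S,X[1])\qquad(X\in\mathcal F).\tag{1}$$

Let $\mathcal M_i=(\mathcal W_i,\mathcal F_i)$, $i=1,2$, be two such structures with $\mathcal F_2\subseteq\mathcal F_1$. Put $\mathcal F_3=\mathcal F_1\cap\mathcal W_2$. The localization $Q\colon\operatorname{Ho}\mathcal M_1\to\operatorname{Ho}\mathcal M_2$ has a fully faithful right adjoint $Q_\rho$ and kernel $\mathcal F_3/\operatorname{Inj}$ [Be, 1.4.5].

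We say *the butterfly exists* if $\mathcal F_3$ is the fibrant class of a small injective model structure $\mathcal M_3$. Its other two vertices are then Becker's localizations $\mathcal M_1/\mathcal M_2$ and $\mathcal M_1/\mathcal M_3$ [Be, 1.4.2, 2.2.4].

Except in Corollary 7.1, $\mathcal F_1$ consists of the graded-injective complexes or dg modules, and $\mathcal W_2$ of the acyclic ones. These model structures exist and are small; see [PS] for complexes and [Be, 1.3.13] for dg modules.

The following is formal. The equivalence (b)⇔(c) is noted in [Be, 2.2.5].

**Proposition 2.1.** *The following are equivalent:*

(a) *$\mathcal F_3$ is closed under products;*

(b) *$Q$ has a left adjoint $Q_\lambda$;*

(c) *the butterfly exists.*

*When they hold, $Q_\lambda$ exists on the level of $\infty$-categories.*

*Proof.* (a)⇒(b). Given objects $X_i$, take triangles $X_i'\to X_i\to Q_\rho QX_i$ with $X_i'\in\mathcal F_3$. Products in the homotopy category are computed on fibrant objects, so $Q(\prod X_i')=0$. Hence
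$$Q\Big(\prod X_i\Big)\cong QQ_\rho\Big(\prod QX_i\Big)\cong\prod QX_i.$$
Thus the colimit-preserving functor of presentable stable $\infty$-categories underlying $Q$ also preserves limits. It has a left adjoint by [HTT, 5.5.2.9].

(b)⇒(c). Choose a set $\mathcal G$ of generators of $\operatorname{Ho}\mathcal M_2$ closed under all shifts, and write $\mathcal F_1=\mathcal S^\perp$. By (1), $\mathcal F_3=(\mathcal S\cup Q_\lambda\mathcal G)^\perp$. The class ${}^\perp\mathcal F_3$ contains $\mathcal W_1$, so it is generating. Hence $({}^\perp\mathcal F_3,\mathcal F_3)$ is a complete cotorsion pair [Be, 1.2.1].

Injectives lie in both classes. Conversely, let $X$ lie in both. Choose $0\to X'\to I\to X\to0$ with $I$ injective and $X'\in\mathcal F_1$. Thickness of $\mathcal W_2$ gives $X'\in\mathcal F_3$, so the sequence splits and $X$ is injective. Finally, $\mathcal F_3$ is closed under cokernels of monomorphisms, so ${}^\perp\mathcal F_3$ is thick by [Be, 1.1.11].

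(c)⇒(a). Fibrant objects are closed under products. ∎

## 3. Ext-nilpotence: proofs of Theorems A and B

The following notion combines the idea of Bass's T-nilpotence with the effacements used by Roos [Ro].

**Definition 3.1.** A morphism $f\colon G\to M$ in $\mathcal A$ is *Ext-nilpotent* if for every sequence of classes
$$\xi_n\in\operatorname{Ext}^1(M_{n-1},M_n),\qquad n\ge1,\quad M_0=M,$$
the Yoneda product $\xi_n\cdots\xi_1f\in\operatorname{Ext}^n(G,M_n)$ vanishes for some $n$. The category $\mathcal A$ satisfies **(Nil)** if every object is the sum of the images of Ext-nilpotent morphisms into it.

The integer $n$ may depend on the sequence. Ext-nilpotence is preserved by composition on either side.

We use two standard facts about the derived $\infty$-category. First, cohomology commutes with filtered colimits [HA, 1.3.5.21]. In particular, for any sequence as above,
$$\operatorname{colim}\big(M_0\to M_1[1]\to M_2[2]\to\cdots\big)=0.\tag{2}$$
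Second, every complex $F$ receives a morphism $Z^0F\to F$ from an object of $\mathcal A$ that is an epimorphism on $H^0$.

**Proposition 3.2.** *Each of the following implies* (Nil)*:*

1. *$\mathbf D(\mathcal A)$ is dualizable;*
2. *$\mathcal A$ satisfies AB4\*-$d$;*
3. *$\mathcal A$ has generators of finite projective dimension.*

*Proof.* (1) Choose colimit-preserving functors $i\colon\mathbf D(\mathcal A)\to\mathcal T$ and $p\colon\mathcal T\to\mathbf D(\mathcal A)$, with $\mathcal T$ compactly generated and $pi\simeq\mathrm{id}$. For $M\in\mathcal A$, write $iM$ as a filtered colimit of compact objects $C_\alpha$. Then $M=\operatorname{colim}H^0(pC_\alpha)$. Representing $pC_\alpha$ by a complex, we see that $M$ is the sum of the images of the composites
$$f_\alpha\colon Z^0(pC_\alpha)\to pC_\alpha\to M.$$
These are morphisms of $\mathcal A$, since $\mathcal A$ is a full subcategory of $\mathbf D(\mathcal A)$.

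Given a sequence $(\xi_n)$ starting at $M$, (2) gives $\operatorname{colim}i(M_n[n])=0$. By compactness, $C_\alpha\to iM\to i(M_n[n])$ vanishes for some $n$. Applying $p$ gives $\xi_n\cdots\xi_1f_\alpha=0$.

(2) Fix $M$. Choose a regular cardinal $\kappa$ such that $\mathcal A$ is locally $\kappa$-presentable, $M$ is $\kappa$-presentable, and $\kappa$-presentable objects are closed under kernels [KS, §9.3]. Starting at the right end, we can map an exact sequence of $\kappa$-presentable objects to any Yoneda extension of $M$, by the identity on $M$. So there is a *set* of classes $\eta_\alpha\in\operatorname{Ext}^{d+1}(M,N_\alpha)$ such that every class in $\operatorname{Ext}^{d+1}(M,-)$ is a pushforward of one of them.

The product of the $N_\alpha[d+1]$ in $\mathbf D(\mathcal A)$ has cohomology only in degrees $\le-1$. Let $F$ be the fibre of $(\eta_\alpha)\colon M\to\prod N_\alpha[d+1]$. Then $Z^0F\to M$ is an epimorphism that kills $\operatorname{Ext}^{d+1}(M,-)$, so it is Ext-nilpotent.

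(3) Every morphism from an object of finite projective dimension is Ext-nilpotent. ∎

**Proposition 3.3.** *Assume* (Nil)*. Let $\mathcal G$ be a class such that every object is a quotient of an object of $\mathcal G$. Let $(X_i)$ be a family of acyclic complexes with*
$$\operatorname{Ext}^{q}(G,X_i^n)=0\qquad\text{for all }G\in\mathcal G,\ q>0,\ i,\ n.$$
*Then $\prod X_i$ is acyclic.*

*Proof.* It suffices to treat degree $0$. Put $M=Z^0(\prod X_i)=\prod Z^0X_i$. This object is the sum of the images of Ext-nilpotent morphisms $f\colon G\to M$ with $G\in\mathcal G$. We show that each such $f$ lifts to $\prod X_i^{-1}$.

Fix $i$ and write $Z^n=Z^nX_i$. The component $f_i\colon G\to Z^0$ is Ext-nilpotent. Let $\xi_n$ be the class of
$$0\to Z^{-n}\to X_i^{-n}\to Z^{-n+1}\to0.$$
Then $\xi_n\cdots\xi_1f_i=0$ for some $n$. For $m\ge2$, the map
$$\xi_m\colon\operatorname{Ext}^{m-1}(G,Z^{-m+1})\to\operatorname{Ext}^m(G,Z^{-m})$$
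is injective, because $\operatorname{Ext}^{m-1}(G,X_i^{-m})=0$. Hence $\xi_1f_i=0$, and $f_i$ lifts to $X_i^{-1}$. These lifts together give a lift of $f$. ∎

**Lemma 3.4.** *Let $\mathcal A$ be closed symmetric monoidal with enough flats. Let $I$ be an injective graded module over a graded ring $A$ in $\mathcal A$. Then $\operatorname{Ext}^q_{\mathcal A}(F,I^n)=0$ for all flat $F$, all $q>0$ and all $n$.*

*Proof.* Let $0\to N\to P\to F\to0$ be exact with $F$ flat. For any object $L$, choose $0\to L'\to F'\to L\to0$ with $F'$ flat. Tensor the two sequences and apply the snake lemma. It shows that $L\otimes N\to L\otimes P$ is a monomorphism. This has two consequences.

First, if $P$ is flat, so is $N$. Second, if $N=\mathcal Hom(L,E)$ with $E$ injective, then evaluation $L\otimes N\to E$ extends to $L\otimes P$, and the sequence splits. So $\operatorname{Ext}^1(F,\mathcal Hom(L,E))=0$.

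Vanishing of $\operatorname{Ext}^1(F,-)$ passes to products and summands. The module $I$ is a summand of a module coinduced from a graded injective object $E$. Hence $I^n$ is a summand of $\prod_m\mathcal Hom(A^m,E^{m+n})$. This proves the case $q=1$.

A class in $\operatorname{Ext}^q(F,I^n)$ is killed by some epimorphism $P\to F$, and we may take $P$ flat. The class then comes from $\operatorname{Ext}^{q-1}(N,I^n)$, where the kernel $N$ is flat. Induction finishes the proof. ∎

**Proof of Theorem A.** Condition (Nil) holds by Proposition 3.2. For (1), apply Proposition 3.3 with $\mathcal G=\mathcal A$ to acyclic complexes of injectives, and then Proposition 2.1.

For (2), products of dg modules are computed on underlying complexes. By Lemma 3.4, Proposition 3.3 applies to acyclic graded-injective dg modules, with $\mathcal G$ the flat objects. Proposition 2.1 again gives the result. For Becker's more general grading groups, apply the same argument to each complex $(X^{\gamma+n})_{n\in\mathbb Z}$. ∎

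**Proof of Theorem B.** Sufficiency is Theorem A. Suppose the recollement exists. By Proposition 2.1, $Q$ has an $\infty$-categorical left adjoint $Q_\lambda$. It is fully faithful because $Q_\rho$ is. Thus $QQ_\lambda\simeq\mathrm{id}$, and both functors preserve colimits. For locally coherent $\mathcal A$, the category $\mathbf K(\operatorname{Inj}\mathcal A)$ is compactly generated [St, Corollary 6.13]. Hence $\mathbf D(\mathcal A)$ is dualizable. ∎

The proof of Theorem A used only (Nil). So for locally coherent categories the recollement, the butterfly, dualizability and (Nil) are all equivalent.

## 4. Proof of Theorem C

Fix a field $k$. Consider the quiver with vertices $1,2,\dots$ and arrows
$$a_{n,i}\colon n\to n+1\qquad(1\le i\le n).$$
Call $i$ the *colour* of $a_{n,i}$. Impose the relations that the composite of two arrows of different colours is zero. Let $\mathcal R$ be the category of all representations of this quiver with relations. For each $i$, the functor
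$$\Phi_i(M)=\operatorname{colim}_{n\ge i}(M_n,a_{n,i})$$
is exact and preserves colimits. Let $\mathcal A\subseteq\mathcal R$ be the localizing subcategory on which all $\Phi_i$ vanish.

From vertex $m$ there are exactly $m$ nonzero paths of each positive length, one of each colour $i\le m$. So $\mathcal A$ consists of the unions of finite-dimensional representations. It is a locally finite Grothendieck category.

**Step 1: $\mathcal A$ satisfies (Nil).** Let $P_m\in\mathcal R$ be the projective at $m$, and let $P_m^{>r}$ be its part at vertices $>r$. For $i\le n$, let $U_{n,i}$ have $k$ at each vertex $\ge n$, with arrows of colour $i$ acting as the identity and the others as zero. For $r\ge m$,
$$P_m^{>r}=\bigoplus_{i\le m}U_{r+1,i}.$$
The inclusion $U_{r+2,i}\subset U_{r+1,i}$ factors as $U_{r+2,i}\hookrightarrow P_{r+1}\twoheadrightarrow U_{r+1,i}$. So $P_m^{>r+1}\subset P_m^{>r}$ factors through a projective. By dimension shifting, the epimorphism
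$$f_{m,r}\colon P_m/P_m^{>r+1}\to P_m/P_m^{>r}$$
induces zero on $\operatorname{Ext}^2_{\mathcal R}(-,N)$ for all $N$.

For $G,N\in\mathcal A$, the map $\operatorname{Ext}^2_{\mathcal A}(G,N)\to\operatorname{Ext}^2_{\mathcal R}(G,N)$ is injective. Indeed, $\operatorname{Ext}^1$ is the same in both categories. Embed $N$ in an injective $I$ of $\mathcal A$. The map becomes the connecting map $\operatorname{Ext}^1(G,I/N)\to\operatorname{Ext}^2_{\mathcal R}(G,N)$, which is injective because $\operatorname{Ext}^1(G,I)=0$.

Thus $f_{m,r}$ is Ext-nilpotent in $\mathcal A$. The objects $P_m/P_m^{>r}$ generate $\mathcal A$, so (Nil) holds and the recollement exists.

**Step 2: every compact object is zero.** Let $S_n$ be the simple at $n$ and $I_n$ its injective hull. Then $I_n$ is finite-dimensional, with basis dual to the nonzero paths ending at $n$. Consequently
$$I_{n+1}/S_{n+1}=\bigoplus_{i\le n}V_{i,n},\tag{3}$$
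where $V_{i,n}$ is uniserial of colour $i$ with composition factors $S_i,\dots,S_n$. In particular, $V_{n,n}=S_n$.

Let $C\in\mathbf D(\mathcal A)$ be compact, and put $h(M)=\bigoplus_q\operatorname{Hom}(C,M[q])$. As a complex, $C$ is the directed union of its subcomplexes of finite total dimension. Its identity in $\mathbf D(\mathcal A)$ factors through one of them, so $H^*(C)$ is finite-dimensional. Since
$$\operatorname{Hom}(C,I_n[q])=\big(H^{-q}(C)_n\big)^*,\tag{4}$$
there is an $r\ge1$ with $h(I_n)=0$ for all $n>r$.

For $n\ge r$, the connecting morphism $I_{n+1}/S_{n+1}\to S_{n+1}[1]$ therefore induces an isomorphism on $h$. Restricting to the summand $S_n$ in (3) gives a morphism $S_n\to S_{n+1}[1]$ that is injective on $h$. The sequence
$$S_n\to S_{n+1}[1]\to S_{n+2}[2]\to\cdots$$
has colimit zero by (2). Compactness forces $h(S_n)=0$ for all $n\ge r$.

Now (3) gives $h(V_{i,r})=0$ for all $i\le r$. Descending induction on $i$ gives $h(S_i)=0$ for all $i$. Hence $h(I_n)=0$ for all $n$, and $C=0$ by (4). ∎

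## 5. Proof of Theorem D

If $Y$ is semi-separated, $\operatorname{QCoh}(Y)$ has enough flats (see [SS]) and satisfies AB4\*-$d$ for some $d$ (see [Po, §1]). So Theorem A applies.

For the converse, write $\Pi M=M^{\mathbb N}$. Call $M$ *$\Pi$-acyclic* if $R^q\Pi(M)=0$ for all $q>0$.

**Lemma 5.1.** *Let $\mathcal A$ be a closed symmetric monoidal Grothendieck category. Suppose the recollement exists for every dg ring over $\mathcal A$. Then $P=\mathcal Hom(L,E)$ is $\Pi$-acyclic for every object $L$ and every injective $E$.*

*Proof.* Define a dg ring with zero differential by
$$A=\mathbf 1e_1\oplus\mathbf 1e_2\oplus\mathbf 1\varepsilon\oplus L.$$
Here $e_1,e_2$ are orthogonal idempotents with sum $1$, the element $\varepsilon=e_1\varepsilon e_1$ has degree $1$, and $L=e_1Le_2$ has degree $0$. The ideal $\mathbf 1\varepsilon\oplus L$ has square zero.

A graded $A$-module is a pair $(M_1,M_2)$ of graded objects, with a map $\varepsilon\colon M_1\to M_1$ of degree $1$ and a map $\mu\colon L\otimes M_2\to M_1$, such that $\varepsilon^2=0$ and $\varepsilon\mu=0$.

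The exact functor $M\mapsto\operatorname{Hom}(M_1^0,E)$ is represented by the following module $I$, which is therefore injective. The object $I_1$ is $E$ in degrees $-1$ and $0$, with $\varepsilon$ the identity between them. The object $I_2$ is $P$ in degree $0$, and $\mu$ is evaluation. Similarly, $(0,J[-n])$ is injective for every injective $J$, since it represents $M\mapsto\operatorname{Hom}(M_2^n,J)$.

Choose an injective resolution $0\to P\to J^1\to J^2\to\cdots$, and put
$$X_1=(E\xrightarrow{\ \mathrm{id}\ }E),\qquad X_2=(P\to J^1\to J^2\to\cdots).$$
Here $X_1$ lies in degrees $-1,0$, and $P$ lies in degree $0$. Let $\varepsilon$ and $\mu$ be as in $I$, with $\mu$ zero on the $J^n$. All of $d\varepsilon$, $\varepsilon d$, $d\mu$ and $\mu(1\otimes d)$ vanish, so $X$ is a dg $A$-module.

The module $X$ is acyclic, and its underlying graded module $I\times\prod_n(0,J^n[-n])$ is injective. By Proposition 2.1, $X^{\mathbb N}$ is acyclic. Acyclicity of $X_2^{\mathbb N}$ is the assertion. ∎

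Assume now that the recollement exists for all dg rings over $\operatorname{QCoh}(Y)$. For an affine open $j\colon V\hookrightarrow Y$, we identify $\mathcal O(V)$-modules with sheaves on $V$. The functor $j_*$ preserves products, injectives and filtered colimits.

**Step 1: $j_*M$ is $\Pi$-acyclic for every $\mathcal O(V)$-module $M$.** Write $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. By adjunction,
$$j_*(N^+)=\mathcal Hom\big(j_*N,\ j_*(\mathcal O(V)^+)\big)$$
in $\operatorname{QCoh}(Y)$. This sheaf is $\Pi$-acyclic by Lemma 5.1.

Iterating the pure embedding $M\to M^{++}$ gives a pure exact resolution $M\to M^\bullet$ by modules of the form $N^+$. Pure short exact sequences are filtered colimits of split ones, so $j_*$ preserves their exactness. They are also closed under products. Hence
$$R^q\Pi(j_*M)=H^q\big(j_*((M^\bullet)^{\mathbb N})\big)=0\qquad(q>0).$$

**Step 2: if $B\to C$ is a surjection of $\mathcal O(V)$-modules and $T=\operatorname{coker}(j_*B\to j_*C)$, then $(\Pi T)|_V=0$.** Let $M$ be the kernel of $B\to C$. The sheaves $j_*M$ and $j_*B$ are $\Pi$-acyclic, hence so is their quotient. So $\Pi$ preserves exactness of
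$$0\to j_*M\to j_*B\to j_*C\to T\to0.$$
Thus $\Pi T$ is the cokernel of $j_*(B^{\mathbb N})\to j_*(C^{\mathbb N})$, which vanishes on $V$.

**Step 3: choosing a second chart.** Suppose $Y$ is not semi-separated. Choose $V$ so that $j$ is not an affine morphism. Call $y\in Y$ *bad* if it has no affine open neighbourhood $W$ with $W\cap V$ affine. Bad points exist, since affineness of a morphism is local on the target. Every sheaf $T$ as in Step 2 has zero stalk at points that are not bad.

Fix an affine open cover $V_1,\dots,V_s$ of $Y$. Choose a bad point $z$ for which
$$\sigma=\{l: z\in V_l\}$$
is maximal under inclusion. Choose an affine neighbourhood $j_0\colon V_0\hookrightarrow Y$ of $z$ that is a principal open $D(h_l)$ of $V_l$ for every $l\in\sigma$. By maximality,
$$V_0\cap V_m\text{ contains no bad point for }m\notin\sigma.\tag{5}$$

The open set $U=V\cap V_0$ is quasi-compact and not affine. Write $U=\bigcup_{i=1}^tD(f_i)$ with $f_i\in\mathcal O(V_0)$. Put
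$$\Lambda=\mathcal O(U),\qquad\mathfrak b=(f_1,\dots,f_t)\Lambda,\qquad C=\bigoplus_{n\ge1}\mathfrak b^n.$$
Choose a surjection $B\to C$ from a free $\Lambda$-module. Regard it as a map of $\mathcal O(V)$-modules, and form $T$ as in Step 2.

**Step 4: $T_0=j_{0*}j_0^*T$ is a direct summand of $T$.** The sheaf $j_*\Lambda$ is the direct image of $\mathcal O_U$. For an affine open $W\supseteq U$, both $(j_*B)(W)$ and $(j_*C)(W)$ therefore embed in direct sums of copies of $\Lambda$. They are $\Lambda$-submodules by functoriality, and $\mathcal O(W)$ acts through $\mathcal O(W)\to\Lambda$.

For $l\in\sigma$, the element $h_l$ is a unit in $\Lambda$, so it acts invertibly on $T(V_l)$. Thus $T(V_l)=T(V_0)$, and the natural map $T\to T_0$ is an isomorphism on $\bigcup_{l\in\sigma}V_l$. By (5), $T_0$ vanishes on $\bigcup_{m\notin\sigma}V_m$. The inverse isomorphism on the first open set and the zero map on the second glue to a section $T_0\to T$.

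**Step 5: the contradiction.** Since $\mathfrak b$ generates the unit ideal of $\mathcal O_U$, we have $(j_*\mathfrak b^n)(V_0)=\Lambda$. Also $(j_*B)(V_0)=B$. Therefore
$$T(V_0)=\bigoplus_{n\ge1}\Lambda/\mathfrak b^n.$$
By Steps 2 and 4, the sheaf $\Pi T_0=j_{0*}(T(V_0)^{\mathbb N})$ vanishes on $U$. So every element of $T(V_0)^{\mathbb N}$ is killed by a power of $(f_1,\dots,f_t)$.

Apply this to the element whose $n$-th coordinate is $1\in\Lambda/\mathfrak b^n$. We obtain $r\ge1$ with $\mathfrak b^r\subseteq\mathfrak b^n$ for all $n$. Then $\mathfrak b^r$ is a finitely generated idempotent ideal, so it is generated by an idempotent. It generates the unit ideal of $\mathcal O_U$, so this idempotent is $1$.

Thus the $f_i$ generate the unit ideal of $\mathcal O(U)$, and each $U_{f_i}=D(f_i)$ is affine. By the standard affineness criterion, used for a similar purpose in [SS], $U$ is affine. This contradicts Step 3. ∎

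## 6. Proof of Theorem E

The scheme is a variant of Verdier's example of a doubled non-noetherian affine scheme [SGA6, Exp. II, App. I].

Let $S=k[[x,y]]$, with maximal ideal $\mathfrak m$ and minimal injective resolution
$$0\to S\to K\to I\xrightarrow{\ \delta\ }E\to0.$$
Here $K$ is the fraction field, $I=\bigoplus_{\operatorname{ht}\mathfrak p=1}E(S/\mathfrak p)$, and $E=E(k)$. Let $R=S\ltimes E$ be the trivial square-zero extension. Since $\operatorname{End}_S(E)=S$, we have $R\cong\operatorname{Hom}_S(R,E)$ as $R$-modules. So $R$ is self-injective.

The map $\operatorname{Spec}R\to\operatorname{Spec}S$ is an isomorphism over $U=\operatorname{Spec}S\setminus\{\mathfrak m\}$. Define the $S$-scheme
$$X=\operatorname{Spec}R\ \cup_U\ \operatorname{Spec}S,$$
with open immersions $j_1,j_2$ of the two charts. It is qcqs of dimension two.

**An acyclic complex of injectives.** We have $\Gamma(U,\mathcal O)=S$, $\Gamma(U,K)=K$, $\Gamma(U,I)=I$ and $\Gamma(U,E)=0$. So the following injective objects of $\operatorname{QCoh}(X)$ have the indicated sections.

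| sheaf | on $\operatorname{Spec}R$ | on $\operatorname{Spec}S$ | on $X$ |
|---|---|---|---|
| $J^0=j_{2*}K$ | $K$ | $K$ | $K$ |
| $J^1=j_{2*}I$ | $I$ | $I$ | $I$ |
| $J^2=j_{1*}R\oplus j_{2*}E$ | $R=S\oplus E$ | $S\oplus E$ | $R\oplus E$ |

On each chart consider the $3$-periodic exact complex
$$\cdots\to K\to I\xrightarrow{(0,\delta)}S\oplus E\xrightarrow{(s,e)\mapsto s}K\to\cdots.$$
On the first chart the maps are $R$-linear, because the ideal $E$ acts as zero on $K$, $I$ and $E$. The two complexes agree on $U$. They glue to a $3$-periodic acyclic complex of injectives $J$ on $X$.

Around degree $2$, the complex $\Gamma(X,J)$ is
$$I\xrightarrow{(0,\delta,\delta)}S\oplus E\oplus E\longrightarrow K.$$
Hence $H^2\Gamma(X,J)\cong E$.

**Its countable power is not acyclic.** Let $\eta$ be the generic point of $X$. For a sheaf $F=j_{l*}M$, the natural map $\Gamma(X,F)\otimes_SK\to F_\eta$ is an isomorphism, since both sides equal $M\otimes_SK$. The functors $j_{l*}$ preserve products, so each term of $J^{\mathbb N}$ is a finite sum of such sheaves. The functor $\Gamma(X,-)$ also preserves products. Therefore
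$$H^2(J^{\mathbb N})_\eta\cong H^2\big(\Gamma(X,J)^{\mathbb N}\big)\otimes_SK\cong E^{\mathbb N}\otimes_SK.$$
Choose $e_n\in E$ with annihilator $(x^n,y^n)$. The element $(e_n)_n$ has zero annihilator, so $H^2(J^{\mathbb N})\ne0$. By Proposition 2.1 the recollement fails, and by Theorem A the category $\mathbf D(\operatorname{QCoh}X)$ is not dualizable.

**The remaining assertions.** Put $Z=Z^0J$. The brutal truncation $J^{\ge0}$ is an injective resolution of $Z$. By periodicity, $R^{3m+2}\Pi(Z)\ne0$ for all $m\ge0$. So AB4\*-$d$ fails for every $d$.

For left completeness we follow the method of [Ne1]. The homotopy limit of the Postnikov tower of $W=\bigoplus_{m\ge1}Z[3m]$ is the product $\prod_{m\ge1}Z[3m]$ in the derived category. This product is represented by $\prod_{m\ge1}J^{\ge-3m}$, so its second cohomology is $H^2(J^{\mathbb N})\neq0$. But $H^2(W)=0$. Hence $W$ is not the limit of its Postnikov tower. ∎

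## 7. Two applications

For a morphism $R\to A$ of ordinary dg rings, Becker's *relative* singular model comes from the following pair. The structure $\mathcal M_1$ is the coderived model on dg $A$-modules, and $\mathcal W_2$ consists of the modules that are coacyclic over $R$ [Be, 2.1.1]. He did not expect an injective variant of the relative model to exist in general [Be, after 2.2.1]. It does exist under a hypothesis that includes his Koszul algebras $S\to K_{S,w}$.

**Corollary 7.1.** *If $A$ has finite flat dimension $d$ as a graded right $R$-module, then the relative recollement and butterfly exist.*

*Proof.* Let $X$ be a graded-injective dg $A$-module. For graded modules we have
$$\operatorname{Ext}^q_R(-,X)=\operatorname{Hom}_A(\operatorname{Tor}_q^R(A,-),X),$$
which vanishes for $q>d$. So the $d$-th cosyzygy of $X$ in the abelian category of dg $R$-modules is graded-injective. By thickness, $X$ is coacyclic over $R$ exactly when this cosyzygy is coacyclic, that is, when it is an injective object.

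Thus $\mathcal F_3$ consists of the graded-injective dg $A$-modules of injective dimension at most $d$ in the abelian category of dg $R$-modules. Products are exact in that category, so Proposition 2.1(a) holds. ∎

**Corollary 7.2.** *Gorenstein injective envelopes exist in every Grothendieck category satisfying* (Nil)*, in particular whenever its derived category is dualizable.*

*Proof.* By [EG], it suffices to find a generator $G'$ such that $\operatorname{Ext}^1(G',-)$ vanishes on Gorenstein injective objects. Equivalently, $\operatorname{Hom}(G',J)$ must be acyclic for every totally acyclic complex of injectives $J$. We argue in the spirit of [Kr, §7].

Let $G$ be a generator, $X=Q_\lambda G$ and $G'=Z^0X$. Since $QX\cong G$, the object $G'$ maps onto $G$, and $X^{\ge0}$ is an injective resolution of $G'$.

Let $\mathcal L\subseteq\mathbf K(\mathcal A)$ be the left orthogonal of the totally acyclic complexes of injectives. It is a localizing subcategory. It contains $X$ by adjunction, and the injective objects by total acyclicity. So it contains $X^{<0}$, which is a homotopy colimit of bounded complexes of injectives. Hence $X^{\ge0}\in\mathcal L$. The cone of $G'\to X^{\ge0}$ is acyclic and bounded below, so it also lies in $\mathcal L$. Therefore $G'\in\mathcal L$. ∎

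## References

[Ant] B. Antieau, *On the uniqueness of ∞-categorical enhancements of triangulated categories*, arXiv:1812.01526.

[Be] H. Becker, *Models for singularity categories*, Adv. Math. 254 (2014); arXiv:1205.4473. Numbering follows the 2012 preprint.

[EG] S. Estrada, J. Gillespie, *Accessibility and Gorenstein injective envelopes*, arXiv:2605.02634.

[Gi] J. Gillespie, *Models for homotopy categories of injectives and Gorenstein injectives*, arXiv:1502.05530.

[HP] M. Hrbek, S. Pavon, *Singular equivalences to locally coherent hearts of commutative noetherian rings*, arXiv:2109.13853.

[HTT], [HA], [SAG] J. Lurie, *Higher Topos Theory*; *Higher Algebra*; *Spectral Algebraic Geometry*.

[Kr] H. Krause, *The stable derived category of a noetherian scheme*, Compos. Math. 141 (2005).

[KS] M. Kashiwara, P. Schapira, *Categories and Sheaves*, Springer, 2006.

[Ne1] A. Neeman, *Non-left-complete derived categories*, Math. Res. Lett. 18 (2011).

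[Ne2] A. Neeman, *The homotopy category of injectives*, Algebra Number Theory 8 (2014), 429–456.

[Po] L. Positselski, *Roos axiom holds for quasi-coherent sheaves*, arXiv:2407.13651.

[PS] L. Positselski, J. Šťovíček, *Derived, coderived, and contraderived categories of locally presentable abelian categories*, J. Pure Appl. Algebra 226 (2022).

[Ro] J.-E. Roos, *Derived functors of inverse limits revisited*, J. London Math. Soc. 73 (2006).

[SGA6] P. Berthelot, A. Grothendieck, L. Illusie, *Théorie des intersections et théorème de Riemann–Roch*, Lecture Notes in Math. 225.

[SS] A. Slávik, J. Šťovíček, *On flat generators and Matlis duality for quasicoherent sheaves*, arXiv:1902.05740.

[St] J. Šťovíček, *On purity and applications to coderived and singularity categories*, arXiv:1412.1615.
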